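# Prescribed face areas and the graph polynomial: every plane bipartite graph is area-universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the degree of the map that sends a placement of a plane triangulation to its face areas. The real degree is a coefficient of the graph polynomial, and the complex degree is the number of Schnyder woods. This extends Kleist's criterion for area-universality from triangulations with a special vertex order to all triangulations, and strengthens it from a parity test to an integer test. We deduce the conjecture that every plane bipartite graph is area-universal. We also show that area-universality can depend on the outer face, which answers a question of Kleist.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. A plane graph is *area-universal* if every assignment of positive areas to its bounded faces is realized by an equivalent planar straight-line drawing.

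Subgraphs of area-universal plane graphs are area-universal: distribute the area of each face among the faces that subdivide it. Kleist [8] also allows zero areas, realized by limits of planar drawings. For triangulations the two definitions agree, by compactness with the outer triangle fixed. Our positive results concern subgraphs of area-universal triangulations, so they hold under both definitions.

### Previous results

Plane cubic graphs (Thomassen [13]), planar partial 3-trees (Biedl and Ruiz Velázquez [3]) and 1-subdivisions of plane graphs (Kleist [9]) are area-universal. Eulerian triangulations other than the triangle are not [9].

The main result of Kleist [8, Theorem 1 and Corollary 1] concerns triangulations with a *p-order*, a vertex order that exists only if deleting some edge leaves a 3-degenerate graph. For these, the area equations reduce to one rational function of one variable. Suppose that, for an algebraically independent assignment, its numerator and denominator have no common real root and the larger of their degrees is odd. Then the triangulation is area-universal for every choice of outer face.

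The following problems remained.

* **Bipartite graphs.** All plane quadrangulations, equivalently all plane bipartite graphs, were conjectured to be area-universal. Evans, Felsner, Kleist and Kobourov [6] proved this for several classes and for quadrangulations with at most 13 vertices.
* **The outer face.** Kleist [8] asked whether area-universality depends on the embedding. Dobbins, Kleist, Miltzow and Rzążewski [5, §1.3] single out a nine-vertex triangulation without a p-order as the smallest open case. Two of its three embeddings are not area-universal, and the third was undecided.
* **The number of realizations.** Borcea and Streinu [4] bounded the generic number for $n$ vertices by $\frac1{n-2}\binom{2n-6}{n-3}$. Southgate [11] improved this to $n-4$ for bipyramids.

### New results

Let $T$ be a plane triangulation. Take a variable $t_v$ for each inner vertex, and put $t_v=0$ for the three outer vertices. Define

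$$
\alpha(T)=\Bigl|\ \text{coefficient of }\prod_{v\text{ inner}}t_v^3\ \text{ in }\prod_{uv\text{ inner edge}}(t_u-t_v)\ \Bigr| .
$$

A *3-orientation* orients the inner edges so that inner vertices have outdegree 3 and outer vertices have outdegree 0. Let $s(T)$ be the number of 3-orientations; it equals the number of Schnyder woods [7]. Expanding the product shows that $\alpha(T)$ is a signed count of 3-orientations, as in Alon and Tarsi [1].

Fix the outer triangle and normalize its area to 1. The *area map* $\Phi$ sends the coordinates of the inner vertices to the signed areas of the bounded faces, which sum to 1.

**Theorem 1.** Let $T$ be any plane triangulation.

1. Over the positive assignments, $\Phi$ has Brouwer degree $\pm\alpha(T)$. In particular, **if $\alpha(T)\ne0$ then $T$ is area-universal.**
2. For every positive assignment $A$ of total area 1, the system $\Phi=A$ has exactly $s(T)$ complex solutions, counted with multiplicity.
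3. Both $\alpha(T)$ and $s(T)$ are congruent modulo 2 to the number of proper 4-colourings of $T$ up to permuting colours. If that number is odd, $T$ is area-universal for every choice of outer face.

Kleist's odd-degree criterion is the case in which $T$ has a p-order and $s(T)$ is odd (Section 4.3).

**Theorem 2.** Every plane bipartite graph is area-universal.

**Theorem 3.** There is a triangulation on nine vertices that is area-universal for one choice of outer face and not for another.

The dichotomy in our induction, straightening a path or contracting an edge, resembles the one in [13]. Counting orientations to evaluate multihomogeneous Bézout numbers appears in rigidity theory [2]. For an exact relation between Schnyder woods and the chromatic polynomial, see [12].

## 2. One equation for each edge

We repeatedly use a consequence of Euler's formula.

> **(E)** If the inside of a cycle of length $m\ge2$ is triangulated and contains $i$ vertices, then it contains $3i+m-3$ edges and $2i+m-2$ faces.

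For the induction we need slightly more general objects than triangulations. A *marked disk* $D$ is a plane graph whose bounded faces are triangles and whose outer boundary is a cycle

$$c,u_1,\dots,u_j,a,b\qquad(j\ge0),$$

listed counterclockwise. We call $a,b,c$ the *corners* and $u_1,\dots,u_j$ the *sliders*. Vertices and edges not on this cycle are *inner*. In Sections 2 and 3, "face" means bounded face. If $D$ has $i$ inner vertices, then it has $3i+j$ inner edges and $2i+j+1$ faces.

A *placement* assigns a point $p_v=(x_v,y_v)$ to each vertex, subject to

$$p_c=(0,0),\qquad p_a=(1,0),\qquad p_b=(0,1),\qquad y_u=0\ \text{ for each slider }u.$$

Placements form $\mathbb R^N$, where $N=2i+j$. Let $\Delta$ be the triangle spanned by the corners. The normalized signed area of a counterclockwise face $uvw$ is $\det(p_v-p_u,p_w-p_u)$. These areas sum to 1, so they define a map

$$\Phi:\mathbb R^N\to H=\Bigl\{A:\sum_fA_f=1\Bigr\},\qquad \dim H=N.$$

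Call $A\in H$ *tame* if $A\ge0$ and every vertex other than a corner lies on a face $f$ with $A_f>0$. The tame assignments form a convex set that contains all positive assignments.

**Lemma 4.** If $\Phi(p)$ is tame, then every vertex lies in $\Delta$.

*Proof.* For a generic point $q$, the number of faces of positive area containing $q$ equals the winding number of the boundary cycle around $q$. The boundary path from $c$ to $a$ stays on the $x$-axis, so this winding number is 0 for $q\notin\Delta$. Hence every face of positive area lies in $\Delta$. ∎

By homotopy invariance, the Brouwer degree of $\Phi$ on the box $(-1,2)^N$ is therefore the same at all tame values. Denote it by $\deg\Phi$. At a tame regular value, it is the sum of the Jacobian signs over all preimages.

### The lift

Add a variable $z_v$ for each inner vertex, and put $z_v=0$ on the boundary. For a directed edge $uv$, define

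$$F_{uv}=z_u-z_v+x_uy_v-y_ux_v=-F_{vu}.$$

On the boundary, $F_{ab}=1$ and $F$ vanishes on all other edges. The signed area of a face $uvw$ is $F_{uv}+F_{vw}+F_{wu}$.

Choose an order of the variables, an order of the inner edges, and a reference direction for each inner edge. This gives a map

$$F:\mathbb R^{3i+j}\to\mathbb R^{3i+j}.$$

Regard a vector $\beta$ in the target as an antisymmetric function on edges, with the same boundary values as $F$. Let $d\beta\in H$ be its vector of counterclockwise sums around the faces. A *gradient* is a vector $(z_u-z_v)_{uv}$, where $z$ vanishes on the boundary.

**Lemma 5.** The affine map $d$ is onto $H$, and its fibres are the translates of the space of gradients. There are affine coordinates $H\times\mathbb R^i$ on the target, with first component $d$, in which

$$F(p,z)=(\Phi(p),\,z+g(p))$$

for a polynomial map $g$.

*Proof.* The linear part of $d$ is the incidence matrix of the connected dual graph on the bounded faces. So $d$ is onto $H$, and its fibres have dimension $i$. The gradients form an $i$-dimensional space, and adding a gradient does not change $d\beta$. This proves the first assertion. The second follows because $d(F(p,z))=\Phi(p)$ and $F(p,z)-F(p,0)$ is the gradient of $z$. ∎

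Thus the solutions of $F=\beta$ correspond to those of $\Phi=d\beta$, also over $\mathbb C$ and with multiplicities. The two Jacobian determinants differ by a nonzero constant factor. Consequently

$$\delta(D)=\sum_{F(\xi)=\beta}\operatorname{sgn}\det \mathrm{Jac}\,F(\xi)$$

has the same value for all $\beta$ such that $d\beta$ is a tame regular value of $\Phi$, and $\delta(D)=\pm\deg\Phi$.

## 3. The real degree

An orientation $O$ of the inner edges of $D$ is *admissible* if inner vertices have outdegree 3, sliders have outdegree 1, and corners have outdegree 0. Such an orientation matches variables to edges:

* At a slider $u$, match $x_u$ to the outgoing edge.
* At an inner vertex $v$, match $x_v,y_v,z_v$ to the three outgoing edges in counterclockwise order.

Let $M_O$ be the signed permutation matrix of this matching, with rows indexed by edges and columns by variables. The nonzero entry in row $e$ is $+1$ if $O$ gives $e$ its reference direction, and $-1$ otherwise. Put

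$$\sigma(O)=\det M_O.$$

The choice of the first outgoing edge at a vertex does not matter, because a 3-cycle is an even permutation.

**Proposition 6.** For every marked disk $D$,

$$\delta(D)=\sum_{O\text{ admissible}}\sigma(O).$$

*Proof.* Reordering variables or edges, or reversing a reference direction, changes both sides by the same sign. We may therefore make these choices freely.

We use induction on the number of faces. For a single triangle, both sides equal 1. Otherwise, let $u$ be the vertex following $c$ on the boundary, so $u=u_1$, or $u=a$ if $j=0$. Let $f=cuw$ be the face on the edge $cu$. Its area is

$$x_uy_w .$$

**A degenerate case.** Suppose that $w$ is a slider or $w=a$. Then $f$ always has area zero, so no positive assignment is attained and $\delta(D)=0$.

The edge $cw$ and the boundary path $c,u_1,\dots,w$ form a cycle, say of length $m$ with $i'$ vertices inside. These $i'$ vertices and the $m-2$ sliders strictly between $c$ and $w$ need $3i'+m-2$ outgoing edges inside the cycle. By (E), only $3i'+m-3$ edges lie there. So there is no admissible orientation, and both sides vanish.

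**Two smaller disks.** From now on, $w$ is inner or $w=b$. We cannot have both $u=a$ and $w=b$, since $D$ is not a single triangle. Hence $uw$ is an inner edge, and every vertex other than a corner lies on a face other than $f$. Define the following marked disks.

* If $w$ is inner, obtain $D'$ by deleting $cu$ and making $w$ a slider.
* If $u$ is a slider and $w$ is the only common neighbour of $c$ and $u$, obtain $D''$ by contracting $u$ into $c$ and merging $uw$ with $cw$.

The faces of each are the faces of $D$ other than $f$.

Choose $A\in H$ with $A_f=0$ and all other entries positive. Then $A$ is tame. By Sard's theorem, we may take it to be a regular value for the area maps of $D'$ and $D''$, whenever these disks exist. We may also assume that no placement with $x_u=y_w=0$ attains $A$. Indeed, such placements form an empty or $(N-2)$-dimensional affine space, while $A$ ranges over a set of dimension $N-1$.

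Choose $\beta$ with $d\beta=A$. If $w$ is inner, add a gradient to arrange $\beta_{wc}=0$; if $w=b$, this holds already. Since $A_f=0$, we also have $\beta_{uw}=0$. Now

$$F_{wc}=z_w,\qquad F_{uw}=x_uy_w-z_w .$$

So every solution of $F=\beta$ has $z_w=0$, and exactly one of $x_u,y_w$ vanishes. **The other is positive, by Lemma 4.** We compare the two kinds of solutions with the two directions of the edge $uw$.

**Solutions with $y_w=0$, and orientations with $w\to u$.** If $w=b$, there are none of either. So let $w$ be inner.

These solutions are exactly the solutions of the lifted system $F'=\beta$ for $D'$, with $\beta$ restricted to its edges. Put the variables $y_w,z_w$ last, and the directed edges $wc,wu$ last. At such a solution,

$$
\mathrm{Jac}\,F=\begin{pmatrix}\mathrm{Jac}\,F'&*&*\\0&0&1\\0&-x_u&1\end{pmatrix},
\qquad \det\mathrm{Jac}\,F=x_u\det\mathrm{Jac}\,F'.
$$

As $x_u>0$, these solutions are nondegenerate and contribute $\delta(D')$.

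Every admissible orientation contains $w\to c$. Those that also contain $w\to u$ correspond, by restriction, to the admissible orientations $O'$ of $D'$. If $e$ is the third outgoing edge at $w$, the counterclockwise order there is $e,wc,wu$. So we may take $M_O=\operatorname{diag}(M_{O'},1,1)$. By induction, these orientations also contribute $\delta(D')$.

**Solutions with $x_u=0$, and orientations with $u\to w$.** If $u=a$, there are none of either. So let $u$ be a slider.

Suppose first that $c$ and $u$ have another common neighbour $w'$. The triangle $cuw'$ encloses $w$, and hence encloses a face other than $f$. Its area $x_uy_{w'}$ is therefore positive in every solution, so $x_u\ne0$. By (E), all edges inside this triangle are needed as outgoing edges of the vertices inside it, so $u\to w$ is impossible. Both contributions vanish.

Otherwise $D''$ exists. When $x_u=0$, all three coordinates of $u$ equal those of $c$. So these solutions are exactly the solutions of the lifted system $F''=\beta$ for $D''$. Put the variable $x_u$ and the directed edge $uw$ last. If $w$ is inner, add the Jacobian row of $F_{wc}$ to that of $F_{uw}$. Whether $w$ is inner or $w=b$, the last row is now the derivative of $x_uy_w$, which at $x_u=0$ is $(0,\dots,0,y_w)$. Hence

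$$\det\mathrm{Jac}\,F=y_w\det\mathrm{Jac}\,F''.$$

As $y_w>0$, these solutions are nondegenerate and contribute $\delta(D'')$.

If $u\to w$, then all other inner edges at $u$ point to $u$. Contraction therefore gives a bijection from these orientations to the admissible orientations $O''$ of $D''$. It preserves the cyclic order of the outgoing edges at each inner vertex, so we may take $M_O=\operatorname{diag}(M_{O''},1)$. By induction, these orientations also contribute $\delta(D'')$.

Thus $A$ is a regular value, and the contributions agree for both kinds of solutions. Each of the two equalities is independent of the ordering conventions used to prove it, so we may add them. ∎

**Lemma 7.** If two 3-orientations $O,O'$ of a triangulation differ on $m$ edges, then $\sigma(O')=(-1)^m\sigma(O)$.

*Proof.* The edges on which they differ decompose into directed cycles of $O$. So it suffices to consider the reversal of one directed cycle $Z$ of length $m$.

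At each vertex of $Z$, transfer the variable of the old outgoing edge of $Z$ to the new one. This permutes $m$ rows cyclically and changes $m$ signs. The determinant is multiplied by $(-1)^{m-1}(-1)^m=-1$.

For $v\in Z$, let $r_v$ count the outgoing edges of $v$ that point into the inside of $Z$. The transferred variable moves past exactly these $r_v$ outgoing edges. Restoring the counterclockwise convention at $v$ therefore contributes $(-1)^{r_v}$. By (E), $\sum_v r_v=m-3$. The total factor is $-(-1)^{m-3}=(-1)^m$. ∎

**Proof of Theorem 1(1).** A triangulation is a marked disk without sliders. In the expansion of $\prod(t_u-t_v)$, the monomial $\prod t_v^3$ arises once for each 3-orientation. Its sign is the parity of the number of edges directed against their reference direction. Proposition 6 and Lemma 7 give $\deg\Phi=\pm\alpha(T)$.

If $\alpha(T)\ne0$, every positive assignment thus has a real preimage. A placement of a triangulation in which all bounded faces are positively oriented is an equivalent planar drawing [8, Lemma 4]. Scaling handles arbitrary total area. ∎

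## 4. The complex degree and colourings

### 4.1 Proof of Theorem 1(2)

Let $T$ have $k$ inner vertices, and choose $\beta$ with $d\beta=A$. Give each inner vertex homogeneous coordinates $(x_v:y_v:z_v:h_v)\in\mathbb {CP}^3$. The outer vertices keep their coordinates and have $h_v=1$. The $3k$ equations $F=\beta$ become

$$z_uh_v-h_uz_v+x_uy_v-y_ux_v=\beta_{uv}h_uh_v. \tag{1}$$

We claim that every solution has all $h_v\neq0$. Suppose not. Call $v$ *infinite* if $h_v=0$, and normalize $h_v=1$ at the other, *finite*, vertices. Call an edge or face *mixed* if it has vertices of both kinds.

For a mixed edge $rv$ with $r$ infinite, (1) reads

$$z_r+x_ry_v-y_rx_v=0.$$

Hence $(x_r,y_r)\ne(0,0)$, and $p_v$ lies on a complex line $\ell_r$ that depends only on $r$ and has direction $(x_r,y_r)$. If a mixed face has two infinite vertices $r,r'$, then (1) for $rr'$ says that $\ell_r$ and $\ell_{r'}$ are parallel. Both contain the finite vertex of the face, so they coincide.

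Each mixed face has exactly two mixed edges, so the mixed faces form disjoint cycles in the dual graph. Along each such cycle the line $\ell_r$ is constant, and the finite vertices trace a closed walk in that line. The sum of $F_{uv}$ over a closed walk contained in a line is zero.

Now sum $A_f=(d\beta)_f$ over all faces with an infinite vertex. Edges with an infinite endpoint cancel. What remains is the sum of $\beta_{uv}=F_{uv}$ over the closed walks just described, which is zero. This contradicts $A>0$ and proves the claim.

The solution set of (1) is therefore both projective and affine, hence finite. By the multihomogeneous Bézout theorem, its total multiplicity is the coefficient of $\prod t_v^3$ in $\prod_{uv\text{ inner}}(t_u+t_v)$, which is $s(T)$. Lemma 5 transfers this count to $\Phi=A$. ∎

### 4.2 Proof of Theorem 1(3)

Clearly $\alpha(T)\equiv s(T)\pmod 2$. Work over $\mathbb F_4$, and give the outer vertices three distinct constant values in place of 0. The polynomial

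$$P=\prod_{uv\text{ inner}}(t_u-t_v)$$

has degree at most $3k$, and its coefficient of $\prod t_v^3$ is unaffected by these constants. The sum $\sum_{x\in\mathbb F_4}x^e$ is 0 for $e=0,1,2$ and is 1 for $e=3$. So that coefficient equals $\sum_{t\in\mathbb F_4^k}P(t)$.

We have $P(t)=0$ unless $t$ is a proper colouring. In a proper colouring, the three edge differences on each face are the three nonzero elements of $\mathbb F_4$. Each nonzero element therefore occurs on exactly $k$ inner edges. Their product is 1, so $P(t)=1$.

The sum thus counts, modulo 2, the proper 4-colourings with prescribed outer colours. These represent the 4-colourings up to permutation, whose number does not depend on the outer face. The last assertion follows from part (1). ∎

### 4.3 Comparison with Kleist's criterion

For a 4-connected triangulation with a p-order, Kleist prescribes the signed areas of all faces except two, $f_a$ and $f_b$. She constructs the vertex positions as rational functions of one parameter $x$; each step is forced as long as no three vertices are collinear. The area of $f_a$ is her *last face function* $\mathfrak f(x)$.

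For an algebraically independent assignment $A$, the degree of $\mathfrak f$ in lowest terms is $s(T)$. To see this, let $K$ be the field generated by the prescribed areas. The construction is defined over $K$, and $A_{f_a}$ is transcendental over $K$. So $\mathfrak f(x)=A_{f_a}$ has $\deg\mathfrak f$ distinct complex roots, and the construction succeeds at each of them.

Conversely, after normalizing the outer triangle, every complex solution has algebraically independent coordinates. It is therefore a simple solution with no three vertices collinear, and it arises from exactly one root. Theorem 1(2) gives $\deg\mathfrak f=s(T)$.

A common factor without real roots has even degree. So Kleist's odd-degree condition says precisely that $s(T)$ is odd.

## 5. Bipartite graphs: proof of Theorem 2

We show that every plane bipartite graph is a subgraph of a triangulation $T$ with $\alpha(T)\ne0$.

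**Step 1: reduction to quadrangulations.** By adding vertices and paths of suitable parity, make the graph 2-connected while keeping it plane and bipartite. In each face of length at least 6, including the outer face, add a vertex joined to every second boundary vertex. The result is a simple plane graph $Q$ all of whose faces are 4-cycles.

Let $a,b,c,d$ be its outer cycle. Call $a,b,c$ the *roots*, put $t_a=t_b=t_c=0$, and let $I$ be the set of the other $k$ vertices. By Euler's formula, $Q$ has $k$ bounded faces, and the set $E=E(Q)\setminus\{ab,bc\}$ has $2k$ edges.

**Step 2: two trees.** Identify the roots to one vertex. Then $E$ forms a loopless multigraph on $k+1$ vertices, in which every nonempty vertex set $X$ spans at most $2|X|-2$ edges. If $X$ avoids the root, this follows from the edge bound for planar bipartite graphs. Otherwise $X$ corresponds to $|X|+2$ vertices of $Q$. These span at most $2|X|$ edges, two of which are $ab$ and $bc$.

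By Nash-Williams' theorem [10], a multigraph with this property is the edge-disjoint union of two forests. Counting edges, we get $E=B\sqcup R$, where $B$ and $R$ are both spanning trees of the multigraph.

The set $B\cup\{ab,bc\}$ is a spanning tree of $Q$. So the edges dual to $R$ form a spanning tree of the dual of $Q$. Root this tree at the outer face. For each bounded face $q$, let $e(q)\in R$ be the edge separating $q$ from its parent. Then $q\mapsto e(q)$ is a bijection from the bounded faces to $R$.

**Step 3: a nonzero coefficient.** Given a linear form $L_q$ for each bounded face $q$, let

$$
C\bigl((L_q)_q\bigr)=\text{coefficient of }\prod_{v\in I}t_v^3\ \text{ in }\ \prod_{uv\in E}(t_u-t_v)\prod_qL_q .
$$

This is multilinear in the forms $L_q$. Take $L_q=t_u+t_v$, where $e(q)=uv$. The polynomial becomes

$$\prod_{uv\in B}(t_u-t_v)\ \prod_{uv\in R}(t_u^2-t_v^2).$$

The second product has only even exponents. To obtain $\prod t_v^3$, the first product must contribute an odd exponent to each of the $k$ variables. It has degree $k$, so it must contribute $\prod t_v$. The second product must then contribute $\prod t_v^2$.

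In a rooted tree, exactly one orientation gives every non-root vertex outdegree 1. So each of these two monomials arises exactly once, and $C=\pm1$.

**Step 4: from linear forms to a triangulation.** Write the boundary of $q$ as $v_1v_2v_3v_4$, with $e(q)=v_1v_2$. Then

$$2(t_{v_1}+t_{v_2})=(t_{v_1}-t_{v_3})+(t_{v_2}-t_{v_4})+(t_{v_1}+t_{v_2}+t_{v_3}+t_{v_4}).$$

By multilinearity, we can choose for each $q$ one of the three forms on the right so that $C\ne0$. According to this choice, insert into $q$

* the diagonal $v_1v_3$,
* the diagonal $v_2v_4$, or
* a new vertex joined to $v_1,v_2,v_3,v_4$.

Finally, add the edge $ac$ outside $Q$, so that $abc$ becomes the outer face and $acd$ becomes a bounded face. This gives a loopless plane multigraph $T\supseteq Q$ with triangular faces.

A diagonal contributes its chosen form to the graph polynomial, up to sign. A new vertex with variable $t$ contributes $\prod_{r=1}^4(t-t_{v_r})$, whose coefficient of $t^3$ is $-(t_{v_1}+t_{v_2}+t_{v_3}+t_{v_4})$. Therefore

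$$\alpha(T)=|C|\ne0.$$

In particular, $T$ has a 3-orientation. This forces $T$ to be simple: by (E), two parallel edges would enclose some number $i$ of inner vertices but only $3i-1$ edges.

By Theorem 1(1), $T$ is area-universal, and so are its subgraphs. ∎

## 6. Dependence on the outer face: proof of Theorem 3

Take the triangular prism with triangles $a_1a_2a_3$ and $b_1b_2b_3$ and edges $a_ib_i$. For $ij\in\{12,23,31\}$, add a vertex $m_{ij}$ joined to $a_i,a_j,b_j,b_i$. Call this triangulation $J$. It is the nine-vertex triangulation without a p-order discussed in [5, §1.3].

The positive half below settles the case left open there. The negative half is among the known facts reported in [5]; we include a proof for completeness.

### 6.1 With outer face $m_{12}a_1b_1$, the graph $J$ is area-universal

Let $p,q,u,v$ be the variables of $a_2,b_2,a_3,b_3$. The edges from these four vertices to the outer vertices contribute $\pm p^2q^2uv$. Extracting the cubes of the variables of $m_{23}$ and $m_{31}$ gives the factors $p+q+u+v$ and $u+v$, up to sign. Hence $\alpha(J)$ is the absolute value of the coefficient of $pqu^2v^2$ in

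$$(u^2-v^2)\cdot(p-q)(p-u)(q-v)(p+q+u+v).$$

The coefficient of $pq$ in the product of the last four factors is $v^2-u^2$. The coefficient of $u^2v^2$ in $-(u^2-v^2)^2$ is 2. So $\alpha(J)=2$, and Theorem 1(1) applies. Since this degree is even, the parity test would not detect it.

### 6.2 With outer face $a_1a_2a_3$, the graph $J$ is not area-universal

Put $a_1=(0,0)$, $a_2=(1,0)$, $a_3=(0,1)$. For $0\le\varepsilon<1/3$, let $A_\varepsilon$ assign

* area 0 to $b_1b_2b_3$ and to the three faces $a_ia_jm_{ij}$,
* area $\varepsilon$ to the three faces $b_jb_im_{ij}$,
* area $(1-3\varepsilon)/6$ to the other six faces.

Suppose that $J$ is area-universal. By compactness, each $A_\varepsilon$ is attained by a placement inside the closed outer triangle.

**Claim.** In such a placement for $A_0$, all $b_i$ lie at the centroid and each $m_{ij}$ is the midpoint of $a_ia_j$.

Each $m_{ij}$ lies on the side $a_ia_j$. It is not an endpoint, because the faces $a_ib_im_{ij}$ and $a_jb_jm_{ij}$ have positive area.

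If the $b_i$ were pairwise distinct, their common line would contain all three $m_{ij}$. This is impossible, since no line meets the interiors of all three sides of a triangle.

Suppose that exactly two of them coincide, say $b_2=b_3=(\xi,\eta)\ne b_1$. Write $m_{12}=(\lambda,0)$ and $m_{31}=(0,\mu)$. Then $b_1$ and $b_2$ lie on the line $x/\lambda+y/\mu=1$, and the prescribed areas give

$$\lambda\mu=\tfrac13,\qquad (1-\lambda)\eta=(1-\mu)\xi=\tfrac16 .$$

Substituting into $\xi/\lambda+\eta/\mu=1$ yields

$$\frac1{\lambda-1/3}+\frac1{\mu-1/3}=6,$$

so $\lambda+\mu=10/9$. But then $(\lambda-\mu)^2=100/81-4/3<0$, a contradiction.

So all $b_i$ coincide. Their common point forms a triangle of area $1/3$ with each side, and is therefore the centroid. Each $m_{ij}$ splits one of these triangles into equal parts, and is therefore a midpoint. This proves the claim.

Now let $\varepsilon>0$. The $b_i$ are collinear, so write $b_i=b_1+\tau_i\mathbf e$ with $\mathbf e$ a unit vector. Put $h_{ij}=\det(\mathbf e,m_{ij}-b_1)$. The three faces of area $\varepsilon$ give

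$$(\tau_i-\tau_j)h_{ij}=\varepsilon\qquad(ij=12,23,31).$$

Hence $\sum 1/h_{ij}=0$, that is,

$$h_{12}h_{23}+h_{23}h_{31}+h_{31}h_{12}=0. \tag{2}$$

Let $\varepsilon\to0$ along a sequence for which the placements and $\mathbf e$ converge. By the claim, in the limit $b_1$ is the average of the three midpoints, so $\sum h_{ij}=0$. Together with (2), this gives $\sum h_{ij}^2=0$. The three midpoints would then be collinear, a contradiction. ∎

## 7. What remains open

Theorem 1 gives a sufficient condition for area-universality. We do not claim that $\alpha(T)\neq0$ is necessary, and we do not settle the complexity of deciding area-universality. It would also be interesting to know whether Theorem 2 extends to all triangle-free plane graphs.

## References

1. N. Alon and M. Tarsi, Colorings and orientations of graphs, *Combinatorica* 12 (1992).
2. E. Bartzos, I. Z. Emiris and J. Schicho, On the multihomogeneous Bézout bound on the number of embeddings of minimally rigid graphs, arXiv:2005.14485.
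3. T. Biedl and L. E. Ruiz Velázquez, Drawing planar 3-trees with given face areas, *Comput. Geom.* 46 (2013).
4. C. S. Borcea and I. Streinu, Realizations of volume frameworks, *Automated Deduction in Geometry* (ADG 2012).
5. M. G. Dobbins, L. Kleist, T. Miltzow and P. Rzążewski, Completeness for the complexity class ∀∃ℝ and area-universality, arXiv:1712.05142.
6. W. Evans, S. Felsner, L. Kleist and S. Kobourov, On area-universal quadrangulations, *J. Graph Algorithms Appl.* 25 (2021), 171–193.
7. H. de Fraysseix and P. Ossona de Mendez, On topological aspects of orientations, *Discrete Math.* 229 (2001), 57–72.
8. L. Kleist, On the area-universality of triangulations, arXiv:1808.10864.
9. L. Kleist, Drawing planar graphs with prescribed face areas, *J. Comput. Geom.* 9 (2018).
10. C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, *J. London Math. Soc.* 39 (1964).
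11. J. Southgate, Counting frameworks of bipyramids, arXiv:2301.04394.
12. A. Supkar and U. Yaddanapudi, Schnyder woods and the chromatic polynomial, arXiv:2611.32684.
13. C. Thomassen, Plane cubic graphs with prescribed face areas, *Combin. Probab. Comput.* 1 (1992).
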